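\documentclass{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\xs}{X^*}
\newcommand{\kn}[1]{\mathfrak{K}(#1)}
\newcommand{\img}[1]{\operatorname{IMG}(#1)}
\newcommand{\ray}[1]{\mathbf{R}_{#1}}
\newcommand{\pair}[2]{\langle\!\langle #1,\,#2\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\title{Iterated Monodromy Groups of Quadratic Polynomials via the Hubbard Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bartholdi and Nekrashevych
  that the iterated monodromy group of a post-critically finite
  quadratic polynomial is generated by the automaton of its kneading
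  sequence.

  We cut the plane along arcs that avoid the Hubbard tree. All such
  systems of arcs lead to the same recursion, so no invariant spider is
  needed, and one induction covers the periodic and the pre-periodic
  case.
\end{abstract}
\maketitle

\section{Introduction}
A post-critically finite polynomial $f(z)=z^2+c$ has two well-known
symbolic descriptions. Its kneading sequence records on which side of
the critical point each post-critical point lies. Its iterated
monodromy group records how loops around these points permute the
inverse branches of the iterates of $f$. Bartholdi and
Nekrashevych~\cite[Theorem~5.1]{bn} showed that the first determines
the second: the group, with its action on the binary tree, is generated
by an explicit automaton whose arrows spell the kneading sequence.

Their proof cuts the plane along a ``spider'', a system of arcs from the
post-critical points to infinity, built out of rays. In the periodic
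case this is the invariant spider of Hubbard and Schleicher~\cite{hs}.
Its legs may touch and have to be pulled apart, after which it is
invariant only up to isotopy. In the pre-periodic case there may be no
invariant spider with disjoint legs. One then pulls a spider back
repeatedly, and needs to know that all rays landing at $c$ have the same
kneading sequence, with the same period as $c$. Reinke's proof of the
analogous theorem for exponential maps~\cite{reinke} follows this second
pattern.

In this paper we take \emph{any} spider whose legs meet the Hubbard tree
only at their feet. The tree is forward invariant, so this condition
survives pull-back. The critical value is an endpoint of the tree, so
the other post-critical points span a subtree that the leg at $c$ never
meets. On this subtree the two roots $\pm\sqrt{z-c}$ can be named once
and for all. Every spider then gives the same recursion, and it does not
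matter whether the pull-backs ever repeat. The computation of the group
involves no isotopies, no external angles and no separate treatment of
the two cases. It remains only to recognise the kneading sequence in the
result, which is a matter of connectedness.

The device of lifting a path across one leg of a spider to the
pulled-back spider is taken from~\cite{bn}; see also
\cite{nek:book,nek:comb}. Itineraries on the Hubbard tree and
Lemma~\ref{lem:end} are classical~\cite{dh,bs}. Invariant trees have been
used to compute wreath recursions by Bartholdi and Dudko~\cite{bd}, and
by Shepelevtseva and Timorin~\cite{st}, who also cut the sphere along an
arc avoiding the tree. What we add is the observation that spiders
avoiding the tree all yield the kneading automaton itself.

In \S\ref{ss:img} we recall the definitions and list the facts from
holomorphic dynamics that we quote; none of them involves groups or
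spiders. The group is computed in \S\ref{ss:tree}, and the theorem is
deduced in \S\ref{ss:kneading}.

\subsection{Notation}
Let $X=\{0,1\}$, and let $\xs$ be the tree of finite words, with $w$
joined to $wx$ for $x\in X$. Groups act on the right. The automorphism
$\pair{g_0}{g_1}$ sends $xw$ to $xw^{g_x}$, and $\sigma$ changes the
first letter of a word. We abbreviate $[g]_0=\pair g1$ and
$[g]_1=\pair1g$.

Throughout, $f(z)=z^2+c$ and $p_j=f^j(0)$, so that $p_1=c$. The
post-critical set $P=\{p_1,p_2,\dots\}$ is assumed finite. We are in the
\emph{periodic case} if $0\in P$, and in the \emph{pre-periodic case}
otherwise.

\section{Iterated monodromy groups and kneading sequences}\label{ss:img}

\subsection{Iterated monodromy groups}
For $t\in\C\setminus P$, the set $T=\bigsqcup_{m\ge0}f^{-m}(t)$ is a
binary rooted tree, in which the parent of $z$ is $f(z)$. A loop in
$\C\setminus P$ based at $t$ sends $z\in f^{-m}(t)$ to the end of its
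$f^m$-lift starting at $z$. The group of automorphisms of $T$ obtained
in this way is $\img f$. Up to conjugacy, it does not depend on $t$.

\subsection{The groups $\kn\nu$}
For a sequence $\nu=(x_1\dots x_{n-1}*)^\omega$ with $x_i\in X$, the
group $\kn\nu$ is generated by
\begin{equation}\label{eq:per}
  a_1=\pair1{a_n}\sigma,\qquad a_{i+1}=[a_i]_{x_i}\quad(1\le i<n).
\end{equation}
A strictly pre-periodic sequence over $X$ is uniquely of the form
$\nu=y_1\dots y_k(x_1\dots x_n)^\omega$, where $y_k\ne x_n$ and
$x_1\dots x_n$ is not a proper power. The group $\kn\nu$ is then
generated by
\begin{equation}\label{eq:pre}
  \begin{aligned}
    b_1&=\sigma, & b_{j+1}&=[b_j]_{y_j}\quad(1\le j<k),\\
    a_1&=[b_k]_{y_k}[a_n]_{x_n},\qquad & a_{i+1}&=[a_i]_{x_i}\quad(1\le i<n).
  \end{aligned}
\end{equation}

An angle $\theta\in\R/\Z$ defines two open half-circles
$I_0=(\frac\theta2,\frac{\theta+1}2)$ and $I_1=I_0+\frac12$. The $j$th
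letter ($j\ge1$) of the \emph{kneading sequence} $\widehat\theta$ is $x$
if $2^{j-1}\theta\in I_x$, and is $*$ if $2^j\theta=\theta$. Everything
below holds equally with the names $I_0,I_1$ exchanged.

\subsection{Facts from holomorphic dynamics}\label{ss:facts}
Let $K$ be the filled Julia set of $f$. Its complement is the disjoint
union of the dynamical rays $\ray\alpha$, $\alpha\in\R/\Z$, and
$f(\ray\alpha)=\ray{2\alpha}$. Fix an angle $\theta$ whose parameter ray
lands at the root of the hyperbolic component containing $c$ in the
periodic case, and at $c$ in the pre-periodic case. If $c=0$, then
$\theta=0$. We use the following results of the Douady--Hubbard theory.
\begin{enumerate}
\item[(A)] There is a finite tree $H\subset K$, the \emph{Hubbard tree},
  which contains $P\cup\{0\}$, has all its endpoints in $P\cup\{0\}$,
  and satisfies $f(H)\subset H$. See~\cite[Expos\'e~IV]{dh}.
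\item[(B)] In the pre-periodic case, $\ray\theta$ lands at $c$
  \cite[Theorem~1.1]{schleicher}. Moreover, all periodic points are
  repelling, and $K$ has empty interior and connected complement, so it
  contains no simple closed curve~\cite{milnor:book}.
\item[(C)] If $0$ has period $n\ge2$, then $\theta$ has period $n$ under
  doubling, and $\ray\theta$ lands at a boundary point $r$ of the Fatou
  component $U$ containing $c$. The rays landing at $r$ are finite in
  number and divide the plane into at least two open sectors. The sector
  $W$ containing $c$ has $\ray\theta$ as one of its two boundary rays,
  and $\overline W$ contains no point of the orbit of $r$ except $r$.
  See~\cite{dh}, \cite[Theorems~1.1, 1.2 and \S6]{milnor:orbits}
  and~\cite[\S5]{schleicher}.
\end{enumerate}

\section{The automaton of the Hubbard tree}\label{ss:tree}

\subsection{Inverse branches}
\begin{lemma}\label{lem:end}
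  If $c\neq0$, then $c$ is an endpoint of $H$.
\end{lemma}
\begin{proof}
  Near any $z\in H\setminus\{0\}$ the map $f$ is injective, so $H$ has
  at least as many arms at $f(z)$ as at $z$. The orbit of $c$ reaches
  each point of $P$ without first passing through $0$. If $c$ were not
  an endpoint, then no point of $P$ would be one, and $H$ would have at
  most one endpoint. This is absurd.
\end{proof}

Let $Y$ be the subtree of $H$ spanned by $P\setminus\{c\}$. By the
lemma, $c\notin Y$. Hence $f$ has exactly two continuous inverse
branches $\pm\sqrt{z-c}$ on $Y$. We call them $f_0$ and $f_1$, in either
order.

A \emph{cut} is an arc $\gamma$ from $c$ to infinity that is disjoint
from $Y$. The two inverse branches of $f$ on $\C\setminus\gamma$ extend
$f_0$ and $f_1$, and we give them the same names. Their images are the
two sides of the line $f^{-1}(\gamma)$. The essential point is that
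\emph{for $z\in P\setminus\{c\}$, the point $f_x(z)$ does not depend on
the cut.} (If $c=0$, then $Y$ is empty, and the branches may be numbered
arbitrarily for each cut.)

Define automorphisms $s_z$ of $\xs$ by $s_z=1$ for $z\notin P$, and
\begin{equation}\label{eq:s}
  s_c=\pair1{s_0}\sigma,\qquad
  s_z=\pair{s_{f_0(z)}}{s_{f_1(z)}}\quad\text{for }z\in P\setminus\{c\}.
\end{equation}

\subsection{Outer spiders}
\begin{defi}
  An \emph{outer spider} $S$ is a union of pairwise disjoint arcs
  $\gamma_z$, $z\in P$, called \emph{legs}, such that $\gamma_z$ goes
  from $z$ to infinity and $\gamma_z\cap H=\{z\}$.
\end{defi}

Outer spiders exist. Indeed, if $c\ne0$, the Riemann map from the
exterior of the unit disc to $\C\setminus H$ extends continuously to the
circle by Carath\'eodory's theorem, and we may take the images of
suitable radial half-lines. If $c=0$, any half-line from $0$ will do.

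We orient the legs towards infinity, and say that a path in
$\C\setminus P$ \emph{crosses $S$ at $\gamma_z$} if it meets $S$ exactly
once, passing there from the right of $\gamma_z$ to its left. By the
Schoenflies theorem, a homeomorphism of the plane makes all the legs
straight. So for $t\notin S$, the group $\pi_1(\C\setminus P,t)$ is
generated by loops $g_z$, $z\in P$, where $g_z$ crosses $S$ at
$\gamma_z$.

The leg $\gamma_c$ is a cut, so $f_0$ and $f_1$ are defined off it. We
define the \emph{pull-back} $S'$ of $S$ as follows. Its leg at
$z\in P\setminus\{0\}$ is the lift of $\gamma_{f(z)}$ starting at $z$.
The leg $\gamma_c$ has two lifts starting at $0$. The symmetry
$z\mapsto-z$ exchanges them, and also exchanges the images of $f_0$ and
$f_1$. So exactly one of them has the image of $f_1$ on its right. If
$0\in P$, this lift is the leg of $S'$ at $0$.

The legs of $S'$ are disjoint. If $u\in H$ lies on the leg of $S'$ at
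$z$, then $f(u)\in\gamma_{f(z)}\cap H=\{f(z)\}$, so $u=z$. Thus
\emph{$S'$ is again an outer spider}. Since $f(S')\subset S$, both $f_0$
and $f_1$ map $\C\setminus S$ into $\C\setminus S'$.

\subsection{Monodromy}
For all outer spiders $S$ at once, define continuous maps $\varphi^S_w$
on $\C\setminus S$ by
\[
  \varphi^S_\emptyset=\mathrm{id},\qquad
  \varphi^S_{xw}=\varphi^{S'}_w\circ f_x\qquad(x\in X,\ w\in\xs).
\]
By induction on $m$, the $\varphi^S_w$ with $w\in X^m$ are the $2^m$
inverse branches of $f^m$ on $\C\setminus S$, and
$f\circ\varphi^S_{wx}=\varphi^S_w$. So for $t\notin S$, the map
$w\mapsto\varphi^S_w(t)$ is an isomorphism of rooted trees $\xs\to T$.

\begin{proposition}\label{pr:main}
  This isomorphism conjugates $s_z$ to the action of $g_z$, for every
  $z\in P$. In particular, $\img f$ is conjugate to
  $\langle s_z: z\in P\rangle$.
\end{proposition}
\begin{proof}
  We prove the following by induction on $m$, for all outer spiders $S$.
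  \begin{quote}
    If a path $\alpha$ from $t$ to $u$ crosses $S$ at $\gamma_z$, and
    $w\in X^m$, then the $f^m$-lift of $\alpha$ starting at
    $\varphi^S_w(t)$ ends at $\varphi^S_{w^{s_z}}(u)$.
  \end{quote}
  This is trivial for $m=0$. Let $w=xv$, and let $\beta$ be the $f$-lift
  of $\alpha$ starting at $f_x(t)$. The path we are after is the
  $f^{m-1}$-lift of $\beta$ starting at $\varphi_v^{S'}(f_x(t))$. As $f$
  preserves orientation, $\beta$ meets $f^{-1}(S)\supset S'$ exactly
  once, passing from right to left across a lift of $\gamma_z$.
  \begin{itemize}
  \item If $z\ne c$, then $\beta=f_x\circ\alpha$ ends at $f_x(u)$, and
    the lift crossed is $f_x(\gamma_z)$. This is the leg of $S'$ at
    $f_x(z)$ if $f_x(z)\in P$, and is disjoint from $S'$ otherwise.
  \item If $z=c$, then $\beta$ changes sides of $f^{-1}(\gamma_c)$, so
    it ends at $f_{1-x}(u)$. It crosses $S'$ at the leg at $0$ if $x=1$
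    and $0\in P$, and misses $S'$ otherwise.
  \end{itemize}
  Write $(xv)^{s_z}=yv^h$ according to~\eqref{eq:s}. In both cases we
  have found that $\beta$ ends at $f_y(u)$, and that either $\beta$
  misses $S'$ and $h=1$, or $\beta$ crosses $S'$ at the leg at some
  $p\in P$ and $h=s_p$. By continuity of $\varphi_v^{S'}$ in the first
  event, and by the inductive hypothesis in the second, the lift of
  $\beta$ ends at $\varphi^{S'}_{v^h}(f_y(u))=\varphi^S_{w^{s_z}}(u)$.

  Taking $\alpha=g_z$ proves the proposition.
\end{proof}

\section{The kneading sequence}\label{ss:kneading}

\subsection{The itinerary of the critical value}
Define $\nu=\nu_1\nu_2\dots$ as follows. If $p_j=0$, put $\nu_j=*$.
Otherwise $p_{j+1}\in P\setminus\{c\}$, and $\nu_j\in X$ is the letter
with $p_j=f_{\nu_j}(p_{j+1})$.

\begin{lemma}\label{lem:group}
  We have $\langle s_z:z\in P\rangle=\kn\nu$.
\end{lemma}
\begin{proof}
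  If $0$ has period $n$, then $\nu=(\nu_1\dots\nu_{n-1}*)^\omega$, and
  $p_i$ is the only preimage of $p_{i+1}$ in $P$. With $a_i=s_{p_i}$,
  the recursion~\eqref{eq:s} is~\eqref{eq:per}.

  Otherwise, let $p_1,\dots,p_k$ be the non-periodic points of $P$ and
  $p_{k+1},\dots,p_{k+n}$ the periodic ones; here $k\ge1$. Put
  $y_j=\nu_j$ and $x_i=\nu_{k+i}$. The two preimages of $p_{k+1}$ are
  $p_k$ and $p_{k+n}$, so $y_k\ne x_n$. The point $c$ has no preimage in
  $P$, and each remaining point has one. With $b_j=s_{p_j}$ and
  $a_i=s_{p_{k+i}}$, the recursion~\eqref{eq:s} is~\eqref{eq:pre}.

  We must still check that $x_1\dots x_n$ is not a proper power. If it
  were, there would be distinct periodic points $p_i,p_j$ with
  $\nu_{i+m}=\nu_{j+m}$ for all $m\ge0$. By (B), two points of $K$ are
  joined by at most one arc in $K$, so $f_{\nu_{i+m}}$ maps the arc
  $[p_{i+m+1},p_{j+m+1}]\subset Y$ onto $[p_{i+m},p_{j+m}]$. Hence $f^n$
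  is an increasing homeomorphism of $[p_i,p_j]$. The orbit of a
  non-fixed point of this arc converges strictly monotonically to a
  fixed point of $f^n$. That point is not repelling, contrary to (B).
\end{proof}

\subsection{Comparison with the external angle}
\begin{lemma}\label{lem:cut}
  Let $c\ne0$. There are a cut $\gamma$ that coincides with $\ray\theta$
  near infinity, and a connected set $Q\supset\{c\}\cup\ray\theta$, such
  that $f^j(Q)\cap\gamma=\emptyset$ for every $j\ge1$ with $p_j\neq0$.
\end{lemma}
\begin{proof}
  In the pre-periodic case take $\gamma=Q=\{c\}\cup\ray\theta$. Then
  $f^j(Q)$ is a ray together with its landing point $p_{j+1}\ne c$, so
  it misses $\gamma$.

  In the periodic case, with the notation of (C), take
  $Q=U\cup\{r\}\cup\ray\theta$. Let $\gamma$ go from $c$ inside $W$ to a
  point of $\ray\theta$, and then follow $\ray\theta$. Since $f^n(Q)=Q$,
  we may assume $0<j<n$. Then $\ray{2^j\theta}\ne\ray\theta$, so it
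  suffices to show that $f^j(Q)$ misses $W$.

  This is clear if $f^j(r)\ne r$: by (C) the point $f^j(r)$ is outside
  $\overline W$, and hence so are the ray $\ray{2^j\theta}$ and the
  Fatou component $f^j(U)$, which accumulate on it and cannot meet
  $\partial W$. If $f^j(r)=r$, then $\ray{2^j\theta}$ lands at $r$, so
  it lies in no sector. Near $r$, the map $f^j$ is an
  orientation-preserving homeomorphism that permutes the rays landing at
  $r$ and moves $\ray\theta$. So it takes $W$, near $r$, to a different
  sector. As $U\subset W$ accumulates at $r$, that sector contains
  $f^j(U)$.

  In particular, $P\setminus\{c\}$ misses $W$. An arc in $K$ with both
  ends outside $W$ cannot enter $W$, because $\partial W\cap K=\{r\}$.
  So $Y$ misses $W$, and $\gamma$ is a cut.
\end{proof}

\begin{theorem}[Bartholdi--Nekrashevych]\label{th:img}
  Let $f(z)=z^2+c$ be post-critically finite, and let $\theta$ be as in
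  \S\ref{ss:facts}. Then some isomorphism between the tree of preimages
  $T$ and $\xs$ conjugates $\img f$ onto $\kn{\widehat\theta}$. In
  particular, these groups are isomorphic.
\end{theorem}
\begin{proof}
  By Proposition~\ref{pr:main} and Lemma~\ref{lem:group}, it is enough
  to show that $\nu=\widehat\theta$ for one of the two numberings of the
  inverse branches. If $c=0$, both sequences are $*^\omega$.

  Otherwise, take $\gamma$ and $Q$ from Lemma~\ref{lem:cut}. Near
  infinity, $f^{-1}(\gamma)$ consists of $\ray{\theta/2}$ and
  $\ray{(\theta+1)/2}$. We may therefore number the branches so that the
  image of $f_x$ contains the far ends of the rays with angle in $I_x$.
  If $p_j\neq0$, then the connected set $f^{j-1}(Q)$ misses
  $f^{-1}(\gamma)$ and contains $p_j$, so it lies in the image of
  $f_{\nu_j}$. It also contains $\ray{2^{j-1}\theta}$, whence
  $2^{j-1}\theta\in I_{\nu_j}$. If $p_j=0$, then $2^j\theta=\theta$ by
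  (C), and both sequences have $*$ in position $j$.
\end{proof}

\end{document}
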